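\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathcal U}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Extension operators and monotone normality]{Extension operators, monotone normality and continuous images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E15, 54C20, 54D15}
\keywords{Linear extension operators; monotonically normal spaces; compact lines}

\begin{document}

\begin{abstract}
We show that Dugundji's extension theorem for bounded functions fails for monotonically normal spaces and holds for the compact and the acyclic ones. Answering a question of Correa and Tausk, we also show that the extension property of compacta is not preserved by continuous images.
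\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle two problems on the linear extension of continuous functions. We write $C_b(X)$ for the Banach space of bounded continuous real functions on a topological space $X$, with the supremum norm, and we write $C(X)$ when $X$ is compact. An {\em extension operator\/} for a nonempty closed set $F\subset X$ is a bounded linear map $E:C_b(F)\to C_b(X)$ with $E(f)\vert_F=f$, for all $f$. It is {\em regular\/} if $\Vert E\Vert=1$ and $E(1)=1$. Following \cite{CText}, we say that $X$ has the ({\em regular\/}) {\em extension property\/} if each of its nonempty closed subsets admits a (regular) extension operator.

The regular extension property is classically known to hold in each of the following cases:
\begin{itemize}
\item $X$ is metrizable (Dugundji \cite{Dugundji});
\item $X$ is stratifiable (Borges \cite{BorgesStrat});
\item $X$ is a generalized ordered space, for instance a compact line, i.e., a linearly ordered set that is compact in its order topology (Heath and Lutzer \cite{HL}; see also \cite[Proposition~3.2]{CText}).
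\end{itemize}
All these spaces are monotonically normal, and closed subsets of monotonically normal spaces always admit order-preserving, possibly nonlinear, extenders \cite{HLZ}. This raises the first problem: {\em does every monotonically normal space have the extension property?\/} We have found no answer in the literature. The obstruction to extension operators discovered by van Douwen \cite{vD}, namely the failure of his separation properties $K_n$, is of no use here, because monotonically normal spaces satisfy $K_1$. The closest earlier result is Rudin's example \cite{RudinCyclic} of a monotonically normal space without the stronger property $K_0$.

The second problem was left open by Correa and Tausk \cite{CText}: {\em if a compact Hausdorff space has the extension property, do its Hausdorff continuous images have it as well?\/} They obtained a positive answer when the map admits a regular averaging operator and when the image is scattered of finite height.

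\smallskip

Both problems have negative answers in ZFC, and our results are arranged as follows. Theorem~\ref{thm:smooth} says that, in a monotonically normal space, it suffices to find linear extensions that are continuous at the points of $F$. In the remainder of Section~\ref{sec:general} we deduce the regular extension property for monotonically normal $K_0$-spaces and for all monotonically normal compacta. Section~\ref{sec:tree} contains a separable monotonically normal space without the extension property. In Section~\ref{sec:images} we show that the product of a split interval and a convergent sequence has the extension property, while one of its at most two-to-one images does not. In Section~\ref{sec:regular} we prove that, under the continuum hypothesis (CH), the domain can even be chosen so that all its nonempty closed subsets are retracts. We do not know whether this last improvement is possible in ZFC.

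\section{General results}\label{sec:general}

All spaces are $T_1$, and $\chi_A$ is the characteristic function of a set $A$. We use the description of monotone normality given in \cite{BorgesMN}: a space $X$ is {\em monotonically normal\/} if to each open set $U$ and each $x\in U$ one can assign an open set $H(x,U)$, with $x\in H(x,U)\subset U$, in such a way that:
\begin{equation}\label{eq:MN}
H(x,U)\cap H(y,V)\ne\emptyset\quad\Longrightarrow\quad x\in V\ \text{ or }\ y\in U.
\end{equation}
This property is inherited by subspaces, and it implies collectionwise normality \cite{HLZ} and countable paracompactness \cite{RudinDowker}. We also need the following theorem of Balogh and Rudin \cite{BR}: {\em every open cover of a monotonically normal space $Y$ has a $\sigma$-disjoint open partial refinement $\mathcal V$ such that $Y\setminus\bigcup\mathcal V$ is the union of a discrete family of closed subspaces, each homeomorphic to a stationary subset of a regular uncountable cardinal.}

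Our first lemma serves as a substitute for paracompactness.

\begin{lem}\label{lem:cover}
Let $Y$ be monotonically normal and let $O_x$ be an open neighborhood of $x$, for each $x\in Y$. For an ultrafilter $\U$ on the set $Y$, put:
\[G(\U)=\bigcup\big\{O_y:y\in Y\text{ and }\{x\in Y:y\in O_x\}\in\U\big\}.\]
Then the sets $G(\U)$ form an open cover of $Y$ that has a locally finite open refinement.
\end{lem}
\begin{proof}
Call a set {\em small\/} if it is contained in some $G(\U)$. Each $O_y$ is small, as witnessed by the principal ultrafilter at $y$.

Let $S$ be a subspace of $Y$ that is homeomorphic to a set of ordinals, and identify it with that set. We prove by induction on $\gamma$ that $S\cap\gamma$ can be partitioned into small open subsets of $S$. This is clear for $\gamma\le1$. Let $\gamma=\delta+1$ with $\delta>0$. If $\delta\notin S$, there is nothing to prove. If $\delta\in S$, choose $\alpha<\delta$ with $S\cap(\alpha,\delta]\subset O_\delta$ and add the set $S\cap(\alpha,\delta]$ to the partition of $S\cap(\alpha+1)$.

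Now let $\gamma$ be a limit ordinal. Suppose first that some closed unbounded set $C\subset\gamma$ has no limit point in $S\cap\gamma$. Then $S\cap\gamma$ is partitioned into the open sets $S\cap[0,\min C]$ and $S\cap(\alpha,\alpha']$, where $\alpha<\alpha'$ are consecutive elements of $C$. These sets are bounded in $\gamma$, so the induction hypothesis provides a partition of each of them.

If there is no such $C$, then the cofinality $\kappa$ of $\gamma$ is uncountable. Moreover, if $(c_\xi)_{\xi<\kappa}$ is increasing, continuous and cofinal in $\gamma$, then the limit ordinals $\xi$ with $c_\xi\in S$ form a stationary subset of $\kappa$. For each such $\xi$ there is $\eta<\xi$ with $S\cap(c_\eta,c_\xi]\subset O_{c_\xi}$. By Fodor's lemma, a single $\eta$ works for all $\xi$ in an unbounded set $B\subset\kappa$. Take an ultrafilter $\U$ on $Y$ containing the sets $\{c_\xi:\xi\in B,\ \xi\ge\zeta\}$, for $\zeta<\kappa$. Every $y\in S\cap(c_\eta,\gamma)$ belongs to $O_{c_\xi}$ for all large $\xi\in B$, and hence $y\in G(\U)$. Thus $S\cap(c_\eta,\gamma)$ is small, and we add it to the partition of $S\cap(c_\eta+1)$. This completes the induction.

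Apply the theorem of Balogh and Rudin to the cover $(O_x)_{x\in Y}$ and partition each of the resulting stationary sets as above. The pieces form a discrete family of small closed subsets of $Y$. By collectionwise normality, they can be enlarged to pairwise disjoint small open sets. Therefore $Y$ has a cover $\bigcup_{n\in\omega}\mathcal V_n$ in which each $\mathcal V_n$ is a disjoint family of small open sets. As $Y$ is normal and countably paracompact, it has a locally finite open cover $(W_n)_{n\in\omega}$ with $\overline{W_n}\subset\bigcup\mathcal V_n$. The sets $W_n\cap V$, with $n\in\omega$ and $V\in\mathcal V_n$, form the required refinement.
\end{proof}

\begin{defin}
Let $F$ be a nonempty closed subset of $X$. An {\em extending family\/} for $F$ is a bounded family $(\mu_x)_{x\in X\setminus F}$ in $C_b(F)^*$ with the following property: given $f\in C_b(F)$, $p\in F$ and $\varepsilon>0$, there is an open neighborhood $W$ of $p$ in $X$ such that $\vert\mu_x(f)-f(p)\vert\le\varepsilon$, for all $x\in W\setminus F$.
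\end{defin}

The map $x\mapsto\mu_x$ is not required to be continuous on $X\setminus F$. An extension operator $E$ gives the extending family $\mu_x(f)=E(f)(x)$. We obtain a converse by using Lemma~\ref{lem:cover} in place of the canonical covers of \cite{Dugundji,BorgesStrat}.

\begin{teo}\label{thm:smooth}
Let $F$ be a nonempty closed subset of a monotonically normal space $X$ and let $(\mu_x)_{x\in X\setminus F}$ be an extending family for $F$. Then $F$ admits an extension operator $E$ with $\Vert E\Vert\le\max\{1,\sup_x\Vert\mu_x\Vert\}$. If $\Vert\mu_x\Vert=\mu_x(1)=1$ for all $x$, then $E$ can be taken regular.
\end{teo}
\begin{proof}
Set $Y=X\setminus F$ and $O_x=H(x,Y)$, for $x\in Y$. If $p\in F$ and $W$ is an open neighborhood of $p$, then \eqref{eq:MN} gives:
\begin{equation}\label{eq:canonical}
O_x\cap H(p,W)\ne\emptyset\quad\Longrightarrow\quad x\in W.
\end{equation}
By Lemma~\ref{lem:cover} and the normality of $Y$, there are a locally finite partition of unity $(\psi_i)_{i\in I}$ on $Y$ and ultrafilters $\U_i$ such that $\psi_i$ vanishes outside $G(\U_i)$. Let $\nu_i$ be the weak* limit of $(\mu_x)_{x\in Y}$ along $\U_i$. Define $E(f)$ to be $f$ on $F$ and:
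\[E(f)(z)=\sum_{i\in I}\psi_i(z)\,\nu_i(f),\qquad z\in Y.\]
Then $E$ is linear and $E(f)$ is continuous on the open set $Y$. The assertions about the norm and about regularity are clear, so it remains to check the continuity of $E(f)$ at a point $p\in F$.

Given $\varepsilon>0$, choose an open neighborhood $W$ of $p$ such that $\vert\mu_x(f)-f(p)\vert\le\varepsilon$ for $x\in W\cap Y$ and $\vert f-f(p)\vert\le\varepsilon$ on $W\cap F$. Put $W_1=H(p,W)$ and $W_2=H(p,W_1)$. Suppose that $z\in W_2\cap Y$ and $\psi_i(z)>0$. There is $y\in Y$ with $z\in O_y$ and $\{x:y\in O_x\}\in\U_i$. By \eqref{eq:canonical}, we have $y\in W_1$. Using \eqref{eq:canonical} again, every $x$ with $y\in O_x$ lies in $W$. Hence $W\cap Y\in\U_i$, and so $\vert\nu_i(f)-f(p)\vert\le\varepsilon$. It follows that $\vert E(f)-f(p)\vert\le\varepsilon$ on $W_2$.
\end{proof}

Recall from \cite{vD} that $X$ is a {\em $K_0$-space\/} if for each subspace $F$ there is a map $k$, from the open subsets of $F$ to the open subsets of $X$, such that:
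\[k(U)\cap F=U,\qquad k(U\cap V)=k(U)\cap k(V),\qquad k(\emptyset)=\emptyset.\]
It is enough to require this for closed $F$, since an open subset of $F$ can first be replaced by the largest open subset of $\overline F$ having it as trace. A monotonically normal space is {\em acyclic\/} if $H$ can be chosen so that $\bigcap_{i<n}H(x_i,X\setminus\{x_{i+1}\})=\emptyset$ whenever $n\ge2$, the points $x_0,\ldots,x_{n-1}$ are distinct and $x_n=x_0$. Acyclic spaces are $K_0$-spaces, and they include the stratifiable, the elastic and the generalized ordered spaces, as well as their closed continuous images (see \cite{MR}). The next result therefore contains the three cases listed in the Introduction.

\begin{cor}\label{cor:K0}
Every monotonically normal $K_0$-space has the regular extension property. In particular, so does every acyclic monotonically normal space.
\end{cor}
\begin{proof}
Let $F$ be nonempty and closed, and let $k$ be as above. For $x\in X\setminus F$, the family $\{U:x\in k(U)\}$ is closed under finite intersections and omits $\emptyset$, so it is contained in an ultrafilter on $F$. Let $\mu_x(f)$ be the limit of $f$ along this ultrafilter. Given $f$, $p$ and $\varepsilon$, set $U=\{q\in F:\vert f(q)-f(p)\vert<\varepsilon\}$. Then $\vert\mu_x(f)-f(p)\vert\le\varepsilon$ for $x\in k(U)\setminus F$, and Theorem~\ref{thm:smooth} applies.
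\end{proof}

\begin{cor}\label{cor:closedimage}
Let $\varphi:Z\to X$ be a closed continuous surjection, with $X$ monotonically normal. If $Z$ has the (regular) extension property, then so does $X$.
\end{cor}
\begin{proof}
Let $F\subset X$ be nonempty and closed, and let $E'$ be a (regular) extension operator for $\varphi^{-1}[F]$ in $Z$. For $x\in X\setminus F$, pick $z_x\in\varphi^{-1}(x)$ and set $\mu_x(f)=E'(f\circ\varphi)(z_x)$. Given $f$, $p$ and $\varepsilon$, the open set:
\[N=\big\{z\in Z:\vert E'(f\circ\varphi)(z)-f(p)\vert<\varepsilon\big\}\]
contains $\varphi^{-1}(p)$. Thus $W=X\setminus\varphi[Z\setminus N]$ is an open neighborhood of $p$, and $z_x\in N$ for $x\in W\setminus F$. So $(\mu_x)$ is an extending family and Theorem~\ref{thm:smooth} applies.
\end{proof}

By Rudin's solution of Nikiel's conjecture \cite{RudinNikiel}, the monotonically normal compacta are exactly the Hausdorff continuous images of compact lines. Together with the theorem of Heath and Lutzer, this gives the following.

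\begin{cor}\label{cor:compact}
Every monotonically normal compact space has the regular extension property.\qed
\end{cor}

For zero-dimensional spaces, Corollary~\ref{cor:compact} also follows from Rubin's theorem that subalgebras of interval algebras are retractive \cite{Rubin}.

\section{A monotonically normal space without the extension property}\label{sec:tree}

The goal of this section is to show that the hypothesis $K_0$ cannot be removed from Corollary~\ref{cor:K0}.

\begin{teo}\label{thm:tree}
There is a separable zero-dimensional monotonically normal space $X$ whose set of nonisolated points admits no extension operator in $X$.
\end{teo}

We call the elements of $\omega^{<\omega}$ {\em nodes\/} and those of $\omega^\omega$ {\em branches}. A node is {\em even\/} or {\em odd\/} according to its length, and $ra$ denotes the node $r$ followed by the integer $a$. For each nonempty even node $u$, take a new point $d_u$. Let $D$ be the set of these points and put:
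\[F=\omega^{<\omega}\cup\omega^\omega,\qquad X=F\cup D.\]
The {\em cone\/} of a node $r$ is $[r]=\{z\in F:r\subset z\}\cup\{d_u:r\subset u\}$. For $s$ even, $t$ odd and $a,c\in\omega$, write:
\[R(s,a)=\{s\}\cup\bigcup_{a'>a}[sa'],\qquad L(t,c)=\bigcup_{c'<c}[tc'].\]
The points of $D$ are declared isolated. The {\em basic neighborhoods\/} of an odd node $t$, of an even node $s$ and of a branch $b$ are, respectively:
\begin{align*}
U(t,m)&=\{t\}\cup\bigcup_{c\ge m}[tc],\\
U(s,m,g)&=\{s\}\cup\bigcup_{a\ge m}\Big(U\big(sa,g(a)\big)\cup\{d_{sac}:c\in\omega\}\Big),\\
U(b,n)&=\{b\}\cup\bigcup_{k\ge n}\Big(R\big(b\vert_{2k},b(2k)\big)\cup L\big(b\vert_{2k+1},b(2k+1)\big)\cup\{d_{b\vert_{2k+2}}\}\Big),
\end{align*}
where $m,n\in\omega$ and $g\in\omega^\omega$. The {\em roots\/} of these three sets are $t$, $s$ and $b\vert_{2n}$, respectively. A basic neighborhood with root $r$ is contained in $[r]$ and does not contain $d_r$ (when this point is defined).

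A set is open if it contains a basic neighborhood of each of its points in $F$. Cones are open. Since $R(s,a)=U(s,a+1,0)$, it follows that all basic neighborhoods are open. The basic neighborhoods of a point are directed by inclusion and intersect in that point alone, so we have defined a $T_1$ topology. Clearly, $D$ is countable and dense, and $F$ is the set of nonisolated points.

\begin{lem}\label{lem:linked}
Let $U$ and $V$ be basic neighborhoods of points $x,y\in F$, respectively. If $U\cap V\ne\emptyset$, then $x\in V$ or $y\in U$.
\end{lem}
\begin{proof}
Assume $x\ne y$. Incomparable nodes have disjoint cones, so we may assume that the root of $U$ is an initial segment of the root $r$ of $V$. Note that $y\in U$ whenever $V$ lies in a set that is either contained in $U$ or disjoint from $U$.

Suppose that $x=t$ is an odd node. Since $y\ne t$, the root $r$ extends some $tc$, and $[tc]$ is contained in $U$ or disjoint from it.

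Suppose that $x=s$ is an even node and $U=U(s,m,g)$. If $r=s$, then $y$ is a branch and $s\in V$. If $r=sa$, then $y=sa$; as $U$ meets $[sa]$, we have $a\ge m$ and $y\in U$. Otherwise, $r$ extends some $u=sac$. Then $V\subset[u]\setminus\{d_u\}$, and the latter set is contained in $U$ or disjoint from it.

Finally, suppose that $x=b$ is a branch and $U=U(b,n)$. If $r\not\subset b$, then $r$ extends a node $(b\vert_j)e$ with $j\ge2n$ and $e\ne b(j)$, and the cone of this node is contained in $U$ or disjoint from it. If $r\subset b$, there are three possibilities.
\begin{itemize}
\item $y$ is an even node. Then $y=b\vert_{2k}$ with $k\ge n$, so $y\in U$.
\item $y=b\vert_{2k+1}$ is an odd node and $V=U(y,m)$. Since $U\cap[y]$ is contained in the union of the cones $[yc]$ with $c\le b(2k+1)$, we have $m\le b(2k+1)$. Hence $b\in V$.
\item $y$ is a branch. The first place $j$ at which $y$ and $b$ differ is at least the length of $r$. For even $j$, we get $y\in U$ if $y(j)>b(j)$, and $b\in V$ otherwise. For odd $j$, we get $y\in U$ if $y(j)<b(j)$, and $b\in V$ otherwise.\qedhere
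\end{itemize}
\end{proof}

Let $H(x,W)$ be a basic neighborhood of $x$ contained in $W$ when $x\in F$, and let $H(x,W)=\{x\}$ when $x\in D$. By Lemma~\ref{lem:linked}, condition \eqref{eq:MN} holds, so $X$ is monotonically normal. The lemma also shows that every basic neighborhood $U$ of a point $x$ is closed: if $y\in F\setminus U$, a basic neighborhood of $y$ that omits $x$ is disjoint from $U$. Thus $X$ is zero-dimensional. Cones are clopen as well, because $[t]=U(t,0)$ for odd $t$, and $[s]$ differs from $U(s,0,0)$ by at most one isolated point for even $s$.

The remaining ingredient is Phillips's lemma (see \cite[Chapter~VII]{Diestel}): {\em if $(\nu_a)_{a\in\omega}$ are bounded finitely additive measures on the power set of $\omega$ and $\lim_a\nu_a(I)=0$ for all $I\subset\omega$, then $\lim_a\sum_j\vert\nu_a(\{j\})\vert=0$.}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
In this proof, the symbols $[r]$, $R(s,a)$ and $L(t,c)$ stand for the traces of these sets on $F$. Suppose that $E$ is an extension operator for $F$. For a nonempty even node $u$ and a clopen subset $A$ of $F$, set $\mu_u(A)=E(\chi_A)(d_u)$. Then $\mu_u$ is finitely additive and its variation $\vert\mu_u\vert$ has total mass at most $\Vert E\Vert$. The continuity of $E(\chi_A)$ gives:
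\begin{itemize}
\item[(i)] $\lim_c\mu_{tc}(A)=0$, if $t$ is odd and $t\notin A$;
\item[(ii)] $\lim_a\sup_c\vert\mu_{sac}(A)\vert=0$, if $s$ is even and $s\notin A$;
\item[(iii)] $\lim_k\mu_{b\vert_{2k}}(A)=1$, if $b\in A$ is a branch.
\end{itemize}
We will construct a branch for which (iii) fails.

For each nonempty even node $u$, choose $m(u)\in\omega$ with:
\begin{equation}\label{eq:tail}
\sum_{a>m(u)}\vert\mu_u\vert\big([ua]\big)<\tfrac18.
\end{equation}
For each odd node $t=sa$, we have $t\notin R(s,a)$. By (i), there is $c(t)\in\omega$ such that the node $u(t)=t\,c(t)$ satisfies:
\begin{equation}\label{eq:right}
\big\vert\mu_{u(t)}\big(R(s,a)\big)\big\vert<\tfrac18.
\end{equation}
Consider the clopen set:
\[Z(t)=L\big(t,c(t)\big)\cup R\big(u(t),m(u(t))\big)\subset\bigcup_{c\le c(t)}[tc].\]

Fix an even node $s$, of length $2k$. For $I\subset\omega$, let $Z_I=\bigcup_{a\in I}Z(sa)$. This set is open in $F$ and contained in $[s]$, and it meets each $[sa]$ in a closed set. It is also disjoint from the neighborhood $U(s,0,g)$ of $s$, where $g(a)=c(sa)+1$. Hence $Z_I$ is clopen in $F$ and $s\notin Z_I$. By (ii), the bounded finitely additive measures $\nu_a(I)=\mu_{u(sa)}(Z_I)$ tend to zero on every $I$. Phillips's lemma yields:
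\[\lim_a\mu_{u(sa)}\big(Z(sa)\big)=\lim_a\nu_a(\{a\})=0.\]
Moreover, (ii) applies to the clopen set:
\[P(s)=\bigcup_{j<k}\Big(R\big(s\vert_{2j},s(2j)\big)\cup L\big(s\vert_{2j+1},s(2j+1)\big)\Big),\]
which is disjoint from $[s]$. We can therefore choose $a(s)\in\omega$, with $a(s)>m(s)$ if $s\ne\emptyset$, so that the node $t=s\,a(s)$ satisfies:
\begin{equation}\label{eq:rest}
\big\vert\mu_{u(t)}\big(Z(t)\big)\big\vert<\tfrac18,\qquad\big\vert\mu_{u(t)}\big(P(s)\big)\big\vert<\tfrac18.
\end{equation}

Define a branch $b$ recursively by $b(2k)=a(b\vert_{2k})$ and $b(2k+1)=c(b\vert_{2k+1})$, and let $A=U(b,0)\cap F$. Fix $k$ and write $s=b\vert_{2k}$, $t=b\vert_{2k+1}$ and $u=b\vert_{2k+2}=u(t)$. The set $A$ is the disjoint union of $P(s)$, $R(s,a(s))$, $L(t,c(t))$ and $A\cap[u]$. Since $a(u)>m(u)$, we have:
\[R\big(u,a(u)\big)\subset A\cap[u]\subset R\big(u,m(u)\big).\]
Hence the clopen set $N=R(u,m(u))\setminus A$ is covered by the finitely many cones $[ua']$ with $m(u)<a'\le a(u)$, and:
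\[\mu_u(A)=\mu_u\big(P(s)\big)+\mu_u\big(R(s,a(s))\big)+\mu_u\big(Z(t)\big)-\mu_u(N).\]
By \eqref{eq:tail}, \eqref{eq:right} and \eqref{eq:rest}, we get $\vert\mu_{b\vert_{2k+2}}(A)\vert<\frac12$, for every $k$. Since $b\in A$, this contradicts (iii).
\end{proof}

\begin{rem}
By Corollary~\ref{cor:K0}, the space $X$ is not a $K_0$-space, so Theorem~\ref{thm:tree} strengthens the main result of \cite{RudinCyclic}. By Theorem~\ref{thm:smooth}, the same conclusion holds for every monotonically normal space without the extension property.
\end{rem}

\section{Continuous images of compacta}\label{sec:images}

We now show that monotone normality cannot be removed from Corollary~\ref{cor:closedimage}, even for compact spaces. This answers the question from \cite{CText}.

\begin{teo}\label{thm:image}
There are compact Hausdorff spaces $K$ and $L$ and an at most two-to-one continuous surjection $q:K\to L$ such that $K$ has the extension property and $L$ does not.
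\end{teo}

The domain is supplied by a two-step extension, of the kind used in \cite[Section~3]{CText}.

\begin{lem}\label{lem:three}
If a compact Hausdorff space $M$ has the regular extension property, then every nonempty closed subset of $M\times[0,\omega]$ admits an extension operator of norm at most $3$.
\end{lem}
\begin{proof}
Let $G$ be such a subset and let $G_n=\{z:(z,n)\in G\}$, for $n\le\omega$. Let $E_n:C(G_n)\to C(M)$ be a regular extension operator, or the zero map if $G_n=\emptyset$. For $f\in C(G)$, put $f_n=f(\cdot,n)$ and $g=E_\omega(f_\omega)$, and define:
\[E(f)(\cdot,n)=g+E_n\big(f_n-g\vert_{G_n}\big),\qquad n\le\omega.\]
The continuous function $(z,n)\mapsto f(z,n)-g(z)$ on the compact set $G$ vanishes at level $\omega$, so $\Vert f_n-g\vert_{G_n}\Vert\to0$. Hence $E(f)(\cdot,n)$ tends uniformly to $g=E(f)(\cdot,\omega)$. Thus $E(f)$ is a continuous extension of $f$, and $\Vert E(f)\Vert\le3\Vert f\Vert$.
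\end{proof}

Given $S\subset(0,1)$, let $\A_S=\big([0,1]\times\{0\}\big)\cup\big(S\times\{1\}\big)$ be ordered lexicographically. This is a first countable compact line, and the projection $\pi:\A_S\to[0,1]$ is continuous. For $t\in S$, write $t^-=(t,0)$ and $t^+=(t,1)$, and consider the clopen set $C_t=\{z\in\A_S:z\le t^-\}$. Put:
\[K_S=\A_S\times[0,\omega].\]
Given a partition $(Q_n)_{n\in\omega}$ of $S$, let $q:K_S\to L$ be the quotient map that identifies $(t^-,n)$ with $(t^+,n)$, for all $n\in\omega$ and $t\in Q_n$.

The compact space $L$ is Hausdorff. Indeed, the following continuous functions on $K_S$ are constant on the fibers of $q$ and separate distinct fibers: the function $(z,n)\mapsto\pi(z)$, the characteristic functions of the levels $\A_S\times\{n\}$ with $n\in\omega$, and the characteristic functions of the sets $C_t\times\big([0,\omega]\setminus\{n\}\big)$ with $t\in Q_n$. The map $q$ is injective on $\A_S\times\{\omega\}$, and we identify the closed set $F=q\big[\A_S\times\{\omega\}\big]$ with $\A_S$.

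\begin{defin}
A partition $(Q_n)_{n\in\omega}$ of an uncountable set $S\subset(0,1)$ is {\em thick\/} if $\overline D\cap Q_n$ is uncountable, for every uncountable $D\subset S$ and every $n\in\omega$. Here the closure is taken in $\R$.
\end{defin}

In the next proof, we bound the norm of an extension operator from below by the variation of the extensions along the chain $(C_t)_{t\in S}$. This method was used for countable discrete extensions of compact lines in \cite{MP,KP}. A Bernstein-type partition into countably many pieces was used to rule out bounded liftings in \cite[Lemma~2.1]{CTtwisted}.

\begin{lem}\label{lem:thick}
If $(Q_n)_{n\in\omega}$ is thick, then $F$ admits no extension operator in $L$.
\end{lem}
\begin{proof}
Suppose that $E$ is an extension operator and put $g_t=E(\chi_{C_t})\circ q$, for $t\in S$. By compactness, $g_t(\cdot,n)$ tends uniformly to $\chi_{C_t}$ as $n\to\infty$. Since $S$ is uncountable, we can fix $n\in\omega$ and an uncountable set $D\subset S$ such that the functions $h_t=g_t(\cdot,n)$, $t\in S$, satisfy:
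\begin{equation}\label{eq:approx}
\Vert h_t-\chi_{C_t}\Vert<\tfrac18,\qquad\text{for all }t\in D.
\end{equation}
After removing countably many points from $D$, we may assume that every open interval that meets $D$ meets it in an uncountable set.

We claim that for each open interval $J$ meeting $D$ there are points $s<s'$ in $S\cap J$ and an open interval $J'\subset J\setminus[s,s']$ meeting $D$ such that:
\[\vert h_{s'}(z)-h_s(z)\vert>\tfrac14,\qquad\text{for all }z\in\pi^{-1}[J'].\]
The set $\overline{D\cap J}\cap Q_n$ is uncountable. So it contains a point $t\in J$ that is not an endpoint of a component of $\R\setminus\overline D$, and this $t$ is a limit of points of $D$ from both sides. Since $t\in Q_n$, the values $h_t(t^-)$ and $h_t(t^+)$ coincide. Denote them by $v$.

If $v\le\frac12$, use continuity at $t^-$ to choose $J'=(t-\delta,t)\subset J$ with $h_t<\frac58$ on $\pi^{-1}[J']$. Take $s=t$ and any $s'\in D\cap J$ with $s'>t$. By \eqref{eq:approx}, we have $h_{s'}>\frac78$ on $\pi^{-1}[J']$.

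If $v>\frac12$, use continuity at $t^+$ to choose $J'=(t,t+\delta)\subset J$ with $h_t>\frac38$ on $\pi^{-1}[J']$. Take $s'=t$ and any $s\in D\cap J$ with $s<t$. By \eqref{eq:approx}, we have $h_s<\frac18$ on $\pi^{-1}[J']$. In both cases $J'$ meets $D$, and the claim is proved.

Apply the claim $k$ times, starting with $J=(0,1)$ and each time replacing $J$ by $J'$. We obtain pairwise disjoint intervals $[s_i,s_i']$, $i=1,\ldots,k$, and a point $z\in\A_S$ with $\vert h_{s_i'}(z)-h_{s_i}(z)\vert>\frac14$, for all $i$. The sets $C_{s_i'}\setminus C_{s_i}$ are pairwise disjoint. Hence, for suitable signs $\epsilon_i$, the function $f=\sum_{i=1}^k\epsilon_i\chi_{C_{s_i'}\setminus C_{s_i}}$ has norm one and:
\[\Vert E\Vert\ge E(f)\big(q(z,n)\big)=\sum_{i=1}^k\vert h_{s_i'}(z)-h_{s_i}(z)\vert>\frac k4.\]
This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
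Take $S=(0,1)$. There are $2^{\aleph_0}$ nonempty perfect subsets of $(0,1)$, each of cardinality $2^{\aleph_0}$. Bernstein's recursion therefore gives a partition $(Q_n)_{n\in\omega}$ of $S$ in which every $Q_n$ meets every such perfect set. The closure of an uncountable subset of $S$ contains uncountably many pairwise disjoint nonempty perfect subsets of $(0,1)$, so the partition is thick. The space $K=K_S$ has the extension property by Lemma~\ref{lem:three}, and $L$ fails it by Lemma~\ref{lem:thick}.
\end{proof}

\section{Towards the regular case}\label{sec:regular}

The operators of Lemma~\ref{lem:three} need not be regular, so one may ask whether the regular extension property behaves better. Under CH it does not. Call a space {\em retractive\/} if all its nonempty closed subsets are retracts; such a space clearly has the regular extension property. Retractive compacta that are not continuous images of compact lines were first constructed, under additional axioms, by Rubin \cite{Rubin}. The next lemma should be compared with his examples.

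\begin{lem}\label{lem:retractive}
Let $S$ be a dense subset of $(0,1)$ that meets every Lebesgue null set in a countable set. Then $K_S$ is retractive.
\end{lem}
\begin{proof}
As $S$ is dense, the clopen sets $C_t$ separate the points of $\A_S$, and so $\A_S$ is zero-dimensional. If $B$ is a nonempty closed subset of a clopen interval $I$ of $\A_S$, there is an order-preserving continuous retraction of $I$ onto $B$. To define it, send the points below $\min B$ to $\min B$ and those above $\max B$ to $\max B$. For consecutive points $b<b'$ of $B$, choose $t\in S$ with $b\in C_t$ and $b'\notin C_t$, and send each point between them to $b$ or to $b'$ according to whether it lies in $C_t$ or not.

We say that a map $r$ {\em crosses\/} $t\in S$ if, for some $z$ in its domain, exactly one of $z$ and $r(z)$ lies in $C_t$. An order-preserving retraction of $I$ onto $B$ can cross $t$ only if $t^-$ and $t^+$ are both in $I$ and are not both in $B$.

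Let $G\subset K_S$ be nonempty and closed, with sections $G_n$, $n\le\omega$. If $G_\omega=\emptyset$, then $G$ meets only finitely many levels. We retract these levels separately and send the rest of $K_S$ to one point of $G$. So assume that $G_\omega\ne\emptyset$, and fix a retraction $r_\omega:\A_S\to G_\omega$.

For $n\in\omega$, choose a clopen set $O_n\supset G_n$ such that $\pi[O_n]\setminus\pi[G_n]$ has Lebesgue measure less than $2^{-n}$. Let $M_n$ be the set of those $t\in S$ for which $t^-$ and $t^+$ are both in $O_n$ and are not both in $G_n$. A point of $M_n\cap\pi[G_n]$ is an endpoint of a component of $\R\setminus\pi[G_n]$, and there are only countably many such endpoints. Hence $M_n$ has outer measure less than $2^{-n}$. The points that lie in infinitely many $M_n$ thus form a null subset of $S$, and so they are contained in a countable set $\{t_j:j\in\omega\}\subset S$.

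Partition $O_n$ into finitely many clopen intervals, each of which is contained in or disjoint from each $C_{t_j}$ with $j\le n$. Let $O_n'$ be the union of those intervals $I$ that meet $G_n$, and let $r_n:O_n'\to G_n$ restrict on each such $I$ to an order-preserving continuous retraction onto $I\cap G_n$. The map $r_n$ crosses only points of $M_n\setminus\{t_0,\ldots,t_n\}$. Therefore each $t\in S$ is crossed by only finitely many $r_n$, $n\in\omega$. Define $\rho:K_S\to G$ by:
\[\rho(z,n)=\begin{cases}
(r_n(z),n),&\text{if $n\in\omega$ and $z\in O_n'$},\\
(r_\omega(z),\omega),&\text{otherwise}.
\end{cases}\]
Then $\rho$ fixes $G$ and is continuous at the points of the finite levels.

Since $K_S$ is first countable, it remains to consider a sequence $(z_i,n_i)\to(z,\omega)$. We may assume that all its terms fall under the same clause of the definition of $\rho$. For the second clause, the continuity of $r_\omega$ suffices. For the first, let $t\in S$. For large $i$, the points $r_{n_i}(z_i)$, $z_i$ and $z$ are all inside or all outside $C_t$. By compactness, it follows that $r_{n_i}(z_i)\to z$. As $G$ is closed, we get $z\in G_\omega$, and so $\rho(z_i,n_i)\to(z,\omega)=\rho(z,\omega)$.
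\end{proof}

\begin{prop}\label{prop:CH}
Under CH, there is a retractive compact Hausdorff space having an at most two-to-one Hausdorff continuous image without the extension property.
\end{prop}
\begin{proof}
Let $(N_\alpha)_{\alpha<\omega_1}$ list the Borel null sets. Let $(P_\alpha,n_\alpha)_{\alpha<\omega_1}$ list, each uncountably often, the pairs consisting of a compact subset of $(0,1)$ of positive measure and an element of $\omega$. Choose recursively distinct points $x_\alpha\in P_\alpha\setminus\bigcup_{\beta\le\alpha}N_\beta$, and put:
\[S=\{x_\alpha:\alpha<\omega_1\},\qquad Q_n=\{x_\alpha:n_\alpha=n\}.\]
Then $S$ satisfies the hypotheses of Lemma~\ref{lem:retractive}, so $K_S$ is retractive. An uncountable set $D\subset S$ is not null. Hence $\overline D$ contains some $P_\alpha$, and therefore it contains uncountably many points of each $Q_n$. Thus the partition is thick and Lemma~\ref{lem:thick} applies.
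\end{proof}

\begin{rem}
The image $L$ in Proposition~\ref{prop:CH} is a $K_0$-space. Indeed, given a nonempty closed set $B\subset L$ and a retraction $\rho$ of $K_S$ onto $q^{-1}[B]$, one can take $k(U)=L\setminus q\big[K_S\setminus\rho^{-1}[q^{-1}[U]]\big]$, for $U$ open in $B$. So, under CH, neither of the two hypotheses of Corollary~\ref{cor:K0} implies the extension property on its own.
\end{rem}

We close with the case that our methods leave open. By Corollary~\ref{cor:compact}, neither of the two spaces in such an example could be monotonically normal, since that property is preserved by closed continuous maps \cite{HLZ}.

\begin{question}
Is there, in ZFC, a compact Hausdorff space with the regular extension property having a Hausdorff continuous image without the regular extension property?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR} Z. Balogh and M. E. Rudin, {\em Monotone normality}, Topology Appl. 47 (1992), 115--127.

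\bibitem{BorgesStrat} C. J. R. Borges, {\em On stratifiable spaces}, Pacific J. Math. 17 (1966), 1--16.

\bibitem{BorgesMN} C. J. R. Borges, {\em A study of monotonically normal spaces}, Proc. Amer. Math. Soc. 38 (1973), 211--214.

\bibitem{CText} C. Correa and D. V. Tausk, {\em Extension property and complementation of isometric copies of continuous functions spaces}, Results Math. 67 (2015), 445--455; arXiv:1302.4661.

\bibitem{CTtwisted} C. Correa and D. V. Tausk, {\em Nontrivial twisted sums of $c_0$ and $C(K)$}, J. Funct. Anal. 270 (2016), 842--853.

\bibitem{Diestel} J. Diestel, {\em Sequences and series in Banach spaces}, Springer, New York, 1984.

\bibitem{vD} E. K. van Douwen, {\em Simultaneous linear extension of continuous functions}, General Topology Appl. 5 (1975), 297--319.

\bibitem{Dugundji} J. Dugundji, {\em An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

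\bibitem{HL} R. W. Heath and D. J. Lutzer, {\em Dugundji extension theorems for linearly ordered spaces}, Pacific J. Math. 55 (1974), 419--425.

\bibitem{HLZ} R. W. Heath, D. J. Lutzer and P. L. Zenor, {\em Monotonically normal spaces}, Trans. Amer. Math. Soc. 178 (1973), 481--493.

\bibitem{KP} M. Korpalski and G. Plebanek, {\em Countable discrete extensions of compact lines}, arXiv:2305.04565.

\bibitem{MP} W. Marciszewski and G. Plebanek, {\em Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J. Funct. Anal. 274 (2018), 1491--1529.

\bibitem{MR} P. J. Moody and A. W. Roscoe, {\em Acyclic monotone normality}, Topology Appl. 47 (1992), 53--67.

\bibitem{Rubin} M. Rubin, {\em A Boolean algebra with few subalgebras, interval Boolean algebras and retractiveness}, Trans. Amer. Math. Soc. 278 (1983), 65--89.

\bibitem{RudinDowker} M. E. Rudin, {\em Dowker spaces}, in: Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, 761--780.

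\bibitem{RudinCyclic} M. E. Rudin, {\em A cyclic monotonically normal space which is not $K_0$}, Proc. Amer. Math. Soc. 119 (1993), 303--307.

\bibitem{RudinNikiel} M. E. Rudin, {\em Nikiel's conjecture}, Topology Appl. 116 (2001), 305--331.

\end{thebibliography}

\end{document}
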